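\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\par}

\begin{document}
\title{A greedy proof of the coding theorem\\ for secure list decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure list decoding, introduced by Hayashi, asks for a list code in which the receiver cannot single out the transmitted message and the sender cannot name a second member of the list.
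We give a short proof of his coding theorem.
The codewords are chosen one by one: among the words far from all earlier codewords, we take the one least likely to produce an output whose list is already full.
Chebyshev's inequality, applied to a single statistic, and a count of Hamming balls then give reliability and both security conditions.
No random codebook, expurgation, or large deviation analysis of pairs of codewords is needed.
We also give a short proof of the converse.
With one more test, the same construction determines the capacity regions without the original assumptions on the channel.
\end{abstract}

\begin{IEEEkeywords}
secure list decoding; maximal code; minimum distance; capacity region
\end{IEEEkeywords}

\section{Introduction}\label{S1}
In list decoding, due to Elias \cite{Elias} and Wozencraft \cite{Wo}, the receiver outputs up to $\sL$ of the $\sM$ messages and succeeds if the transmitted one is among them.
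If only reliability matters, one can simply let $\sL$ messages share each codeword of an ordinary code.
Hayashi \cite{H19} excluded such codes by making three demands on the sender, Alice, and the receiver, Bob.
\begin{description}
\item[(a)] Bob's list contains Alice's message.
\item[(b)] Bob cannot tell which message is hers.
\item[(c)] Alice cannot name a second member of the list, even if she deviates from the encoder.
\end{description}
His main result is a coding theorem for this task, consisting of a converse part \cite[Theorem 3]{H19} and a direct part \cite[Theorem 4]{H19}.
The later paper \cite{H22} measured (b) by equivocation and extended the result to all non-redundant channels.
It also treated continuous inputs, which we do not consider.

However, the known proofs of the direct part are long.
The proof in \cite{H19} draws a random codebook, controls a score for every pair of codewords through a cumulant generating function, and expurgates the code according to three criteria.
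It takes six lemmas, an auxiliary rate, and a chain of dependent slack parameters.
The proof in \cite{H22} replaces the score by Hamming distance and adds a second test to the decoder, but still analyzes a random codebook and expurgates it.

In this paper, we build the code in one greedy pass.
Each output has $\sL$ places in its list, and each new codeword takes a free place at every output that is typical for it.
The next codeword must be far from the earlier ones, and among such words we take the one least likely to meet a full list.
The list size and the minimum distance then hold by construction, and the error bound holds for every message.
Thus the analysis of pairs of random codewords and the expurgation both disappear.
The whole argument is Section \ref{S6}, and it quotes no coding theorem.

The ingredients are known, and our contribution is the way they are combined.
The selection rule merges a list version of Feinstein's maximal code argument \cite{Fein} with Gilbert's greedy packing \cite{Gil}.
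Sequential selection in a type class under a distance constraint also appears in \cite{SSG}, for error exponents.
The use of minimum distance to bind a dishonest sender is due to Winter, Nascimento, and Imai \cite{WNI}.
Their commitment codes, like those of \cite{HW,CDBW}, have no constraint on the list size.
The likelihood ratio test and the linear decrease of its mean with Hamming distance come from \cite{H19}.
As in that paper, (b) follows from the standard strong converse argument, which goes back to Wolfowitz \cite{Wolf}.

Sections \ref{S2} and \ref{S3} fix the problem and the notation, and Section \ref{S4} states the results.
The converse is proved in Section \ref{S5} and the direct part in Section \ref{S6}.
The Appendix, which neither proof uses, derives the capacity regions.

\section{Problem setting}\label{S2}
We use the formulation of \cite{H19}.
A channel $W$ is a family of distinct distributions $W_a$ on a measurable space $\cY$, indexed by a finite set $\cX$ with $|\cX|\ge 2$.
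An input word $x=(x_1,\ldots,x_n)\in\cX^n$ produces an output $Y^n$ with distribution $W^n_x:=W_{x_1}\times\cdots\times W_{x_n}$.

Let $1\le\sL<\sM$.
A code consists of an encoder $\phi:\{1,\ldots,\sM\}\to\cX^n$ and a decoder $\Psi$ that assigns to each $y\in\cY^n$ a set of at most $\sL$ messages.
(Lists shorter than $\sL$ are allowed in \cite[Section II-A]{H19} as well.)
For a stochastic encoder, $\phi(m)$ is a distribution on $\cX^n$, and all probabilities are averaged over it.
We write
\[
p(m|x):=W^n_x(\{y\mid m\in\Psi(y)\})
\]
for the probability that $m$ is listed when $x$ is sent.
Each of the following conditions asks that one parameter be small.
\begin{description}
\item[(A)] Verifiable condition:
\[
\epsilon_A:=\max_m\,\bigl(1-p(m|\phi(m))\bigr).
\]
\item[(B)] Non-decodable condition:
\[
\delta_B:=\sup_{\psi:\,\cY^n\to\{1,\ldots,\sM\}}\ \frac{1}{\sM}\sum_m W^n_{\phi(m)}(\psi^{-1}(m)).
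\]
\item[(C)] Non-cheating condition for honest Alice:
\[
\delta_C:=\max_{m'\neq m}p(m'|\phi(m)).
\]
\item[(D)] Non-cheating condition for dishonest Alice:
\[
\delta_D:=\max\bigl\{p(m'|x)\bigm| x\in\cX^n,\ m'\neq m,\ p(m|x)\ge\tfrac12\bigr\}.
\]
\end{description}

\section{Information quantities}\label{S3}
Logarithms are to base $2$.
Let $w_a:\cY\to[0,1]$ be the density of $W_a$ with respect to $\nu:=\sum_a W_a$.
For a distribution $P$ on $\cX$, put $W_P:=\sum_aP(a)W_a$ and $w_P:=\sum_aP(a)w_a$.
We write $H(X)_P$ for the entropy of $P$ and $I(X;Y)_P:=\sum_aP(a)D(W_a\|W_P)$ for the mutual information.
With $\bE_b$ and $\mathbb{V}_b$ denoting mean and variance under $W_b$, the two constants in the hypothesis of \cite{H19} are
\begin{align}
V(P)&:=\max_{a,b}\ \mathbb{V}_b\log\frac{w_a(Y)}{w_P(Y)},\label{defV}\\
\zeta_1(P)&:=\min_{a\neq b}\ \Bigl(\bE_a\log\frac{w_a(Y)}{w_P(Y)}-\bE_b\log\frac{w_a(Y)}{w_P(Y)}\Bigr).\label{defZ}
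\end{align}
The first is called $V(W)$ there.
The condition $V(P)<\infty$ means that all the variables in \eqref{defV} are square integrable.

For $\cX'\subset\cX$, let $\cK(\cX')$ be the convex hull of the points $(H(X)_P,I(X;Y)_P)$, where $P$ ranges over the distributions on $\cX'$.
Equivalently, it is the set of pairs $(H(X|U),I(X;Y|U))$ for Markov chains $U-X-Y$ with $U$ finite and $X\in\cX'$.
Put
\begin{align}
\cC(\cX'):=\bigcup_{(u,v)\in\cK(\cX')}\{(R_1,R_2)\mid 0<R_2<R_1<u,\ R_1-R_2<v\}.\label{defC}
\end{align}
Then $\cC(\cX)$ is the region $\cC$ of \cite{H19}.
Following \cite{WNI}, let $\cX_0$ be the set of letters $a$ for which $W_a$ is not a mixture of the other $W_b$.
These letters give the vertices of the convex hull of $\{W_b\}_{b\in\cX}$.
Hence $|\cX_0|\ge2$, and every $W_b$ is a mixture of $\{W_a\}_{a\in\cX_0}$.
The channel is non-redundant if $\cX_0=\cX$.

\section{Main results}\label{S4}
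A sequence of codes, one for each $n$, has rates $(R_1,R_2)$ if $\frac1n\log\sM\to R_1$ and $\frac1n\log\sL\to R_2$.
It is strongly secure if $\epsilon_A,\delta_B,\delta_D\to0$, and weakly secure if $\epsilon_A,\delta_B,\delta_C\to0$.
Let $\cR_{s,d}$ and $\cR_{s,s}$ be the sets of rates of strongly secure sequences with deterministic and stochastic encoders, respectively.
Let $\cR_{w,d}$ be the set of rates of weakly secure sequences with deterministic encoders.
The definitions give $\cR_{s,d}\subset\cR_{s,s}\cap\cR_{w,d}$.

The next two theorems are Theorems 3 and 4 of \cite{H19}.
The only change is the intermediate set $\overline{\cC(\cX_0)}$, which strengthens the converse.

\begin{thm}[Converse]\label{T1}
The inclusions $\cR_{w,d}\subset\overline{\cC(\cX)}$ and $\cR_{s,s}\subset\overline{\cC(\cX_0)}\subset\overline{\cC(\cX)}$ hold.
\hfill$\square$
\end{thm}

\begin{thm}[Direct]\label{T2}
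Let $P$ satisfy $V(P)<\infty$ and $\zeta_1(P)>0$. If
\begin{align}
0<R_1-R_2<I(X;Y)_P<R_1<H(X)_P,\label{rates}
\end{align}
then $(R_1,R_2)\in\cR_{s,d}$.
\hfill$\square$
\end{thm}

Our construction also gives the capacity regions, as shown in the Appendix.
Call $\cX'\subset\cX$ noiseless if the distributions $W_a$, $a\in\cX'$, are pairwise singular.

\begin{thm}\label{T3}
(i) If $\cX_0$ is not noiseless, then $\overline{\cR_{s,d}}=\overline{\cR_{s,s}}=\overline{\cC(\cX_0)}$. Otherwise $\cR_{s,s}$ is empty.

\noindent(ii) If $\cX$ is not noiseless, then $\overline{\cR_{w,d}}=\overline{\cC(\cX)}$. Otherwise $\cR_{w,d}$ is empty.
\hfill$\square$
\end{thm}

For non-redundant channels, the equivocation version of this result is in \cite{H22}.
Theorem \ref{T3} contains Corollaries 1--3 of \cite{H19}, for the following reasons.
If $V(P)<\infty$, the $W_a$ are mutually absolutely continuous, so neither set is noiseless.
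A capacity-achieving $P$ uses only letters that maximize $D(W_a\|W_P)$, and these lie in $\cX_0$ by strict convexity.
Hence $\overline{\cC(\cX_0)}$ and $\overline{\cC(\cX)}$ agree on $\{R_1\le H(X)_P\}$ for such a $P$, which gives Corollaries 1 and 2.
The hypothesis of Corollary 3 includes $\zeta_1(P)>0$ for the uniform $P$, which forces $\cX_0=\cX$ by \eqref{defZ}.

\section{Proof of converse theorem}\label{S5}
The non-cheating condition is used only to make the codewords distinct.
Let $\cX':=\cX$ for a weakly secure deterministic sequence, and $\cX':=\cX_0$ for a strongly secure stochastic sequence.
Let $(R_1,R_2)$ be its rates.

\noindent{\bf Step 1}: Distinct codewords.

\noindent
For every $m$ there is a word $c_m\in(\cX')^n$ with $p(m|c_m)\ge1-\epsilon_A$.
In the first case, take $c_m=\phi(m)$.
In the second, $W^n_{\phi(m)}$ is a mixture of the $W^n_x$ with $x\in\cX_0^n$, and we take the best such $x$.
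For large $n$, we have $\epsilon_A<\frac12$, and also $\delta_C<\frac12$ in the first case and $\delta_D<\frac12$ in the second.
Then $p(m'|c_m)<\frac12<p(m'|c_{m'})$ for $m'\ne m$, so the words $c_m$ are distinct.

\noindent{\bf Step 2}: Bounds on the rates.

\noindent
Send $X^n:=c_M$ for a uniform message $M$.
Conditioning on whether $M\in\Psi(Y^n)$ gives Fano's inequality for lists, $H(M|Y^n)\le1+\log\sL+\epsilon_A\log\sM$.
Therefore
\begin{align*}
\log\sM&=H(X^n)\le\sum_{j=1}^nH(X_j)=:nu_n,\\
\log\frac{\sM}{\sL}-1-\epsilon_A\log\sM&\le I(X^n;Y^n)\stackrel{(a)}{\le}\sum_{j=1}^nI(X_j;Y_j)=:nv_n,
\end{align*}
where $(a)$ holds because the channel is memoryless.
Thus $(u_n,v_n)\in\cK(\cX')$, $0\le R_2\le R_1\le u_n+o(1)$, and $R_1-R_2\le v_n+o(1)$.

The set $\cC(\cX')$ is nonempty because $|\cX'|\ge2$; fix a point $(S_1,S_2)$ in it.
For $0<\lambda<1$, the point $(1-\lambda)(R_1,R_2)+\lambda(S_1,S_2)$ satisfies the strict inequalities in \eqref{defC}.
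To see this, take the same convex combination of $(u_n,v_n)$, with $n$ large, and a pair $(u,v)$ that serves for $(S_1,S_2)$.
Letting $\lambda\to0$ proves Theorem \ref{T1}.
\done

\section{Proof of direct theorem}\label{S6}
We attach a set of typical outputs to each candidate word, and then select the codewords greedily.
Throughout, $H:=H(X)_P$, $I:=I(X;Y)_P$, $d$ is the Hamming distance, and $n$ is large.
All $o(n)$ terms are uniform in words and messages.

\subsection{Preparation}\label{S6A}
Round each $nP(a)$ up or down to an integer $n_a$ so that $\sum_an_a=n$.
Let $\cG$ be the set of words containing each letter $a$ exactly $n_a$ times.
Stirling's formula gives $|\cG|=2^{nH+o(n)}$.
All words of $\cG$ have the same probability $2^{-nH+O(1)}$ under $P^n$, so $P^n(\cG)=2^{-o(n)}$.

Let $Q:=(W_P)^n=\sum_xP^n(x)W^n_x$.
For $c=(a_1,\ldots,a_n)\in\cG$, define
\begin{align}
\ell_c(y):=\sum_{j=1}^n\log\frac{w_{a_j}(y_j)}{w_P(y_j)},\qquad
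\cT_c:=\{y\mid|\ell_c(y)-\mu|\le t\},\label{defT}
\end{align}
where $t:=n^{2/3}$ and $\mu:=\sum_jD(W_{a_j}\|W_P)=nI+O(1)$.
The number $\mu$ does not depend on $c$.

\begin{lem}\label{L1}
Put $r:=2t/\zeta_1(P)$ and $\epsilon:=V(P)n^{-1/3}$.
Every $c\in\cG$ satisfies
\begin{align}
&W^n_c(\cT_c)\ge1-\epsilon,\label{P1}\\
&W^n_x(\cT_c)\le\epsilon&&\text{for all }x\in\cX^n\text{ with }d(x,c)\ge r,\label{P2}\\
&2^{\mu-t}Q(\cS)\le W^n_c(\cS)\le2^{\mu+t}Q(\cS)&&\text{for all measurable }\cS\subset\cT_c.\label{P3}
\end{align}
\hfill$\square$
\end{lem}

\begin{IEEEproof}
Under $W^n_x$, the sum $\ell_c(Y^n)$ has variance at most $nV(P)$.
By Chebyshev's inequality, it deviates from its mean by $t$ or more with probability at most $nV(P)/t^2=\epsilon$.
For $x=c$ the mean is $\mu$, which gives \eqref{P1}.
By \eqref{defZ}, each position where $x$ differs from $c$ lowers the mean by at least $\zeta_1(P)$.
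So for $d(x,c)\ge r$ the mean is at most $\mu-2t$, which gives \eqref{P2}.
Finally, \eqref{P3} holds because $2^{\ell_c}$ is the density of $W^n_c$ with respect to $Q$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{T2}}\label{S6B}
\noindent{\bf Step 1}: Greedy choice of the code.

\noindent
Let $\sM:=\lceil2^{nR_1}\rceil$ and $\sL:=\lceil2^{nR_2}\rceil$.
For $m=1,\ldots,\sM$, given $c_1,\ldots,c_{m-1}\in\cG$, define the available words and the full outputs by
\begin{align*}
\cA_m&:=\{c\in\cG\mid d(c,c_k)\ge2r\text{ for all }k<m\},\\
\cE_m&:=\{y\mid y\in\cT_{c_k}\text{ for at least }\sL\text{ indices }k<m\}.
\end{align*}
{\em Choose $c_m$ to minimize $W^n_c(\cE_m)$ over $c\in\cA_m$.}

This choice is always possible.
A Hamming ball of radius $2r=O(n^{2/3})$ has at most $(n|\cX|)^{2r}=2^{o(n)}$ elements, so at most $2^{nR_1+o(n)}$ words of $\cG$ are unavailable.
Since $R_1<H$, we get
\begin{align}
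|\cA_m|\ge|\cG|/2.\label{half}
\end{align}
Set $\phi(m):=c_m$ and $\Psi(y):=\{m\mid y\in\cT_{c_m}\setminus\cE_m\}$.
In words, Bob lists the messages $m$ with $y\in\cT_{c_m}$ in increasing order and stops after $\sL$ of them.
Hence $|\Psi(y)|\le\sL$.

\noindent{\bf Step 2}: Condition (A).

\noindent
By \eqref{P3}, $Q(\cT_c)\le2^{t-\mu}$ for every $c\in\cG$. Hence
\begin{align*}
\frac{P^n(\cG)}{2}\,W^n_{c_m}(\cE_m)
\stackrel{(a)}{\le}\sum_{c\in\cA_m}P^n(c)W^n_c(\cE_m)
\le Q(\cE_m)
\stackrel{(b)}{\le}\frac{1}{\sL}\sum_{k<m}Q(\cT_{c_k})
\le\frac{\sM}{\sL}2^{t-\mu},
\end{align*}
where $(a)$ uses \eqref{half} and the choice of $c_m$, and $(b)$ holds because the sets $\cT_{c_k}$ cover $\cE_m$ at least $\sL$ times.
Together with \eqref{P1} and $R_1-R_2<I$, this yields
\[
\epsilon_A\le\epsilon+\max_mW^n_{c_m}(\cE_m)\le\epsilon+2^{n(R_1-R_2-I)+o(n)}\to0.
\]

\noindent{\bf Step 3}: Condition (D).

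\noindent
Let $x\in\cX^n$ be arbitrary.
The codewords are at distance at least $2r$ from each other, so at most one of them is at distance less than $r$ from $x$.
By \eqref{P2}, at most one message $m$ has $p(m|x)>\epsilon$.
Once $\epsilon<\frac12$, a message with $p(m|x)\ge\frac12$ must be that one.
Hence $\delta_D\le\epsilon\to0$.

\noindent{\bf Step 4}: Condition (B).

\noindent
For any $\psi$, split $\psi^{-1}(m)$ into its parts outside and inside $\cT_{c_m}$.
Then \eqref{P1} and \eqref{P3} give $W^n_{c_m}(\psi^{-1}(m))\le\epsilon+2^{\mu+t}Q(\psi^{-1}(m))$.
The sets $\psi^{-1}(m)$ are disjoint and $I<R_1$, so averaging over $m$ yields
\[
\delta_B\le\epsilon+\frac{2^{\mu+t}}{\sM}=\epsilon+2^{n(I-R_1)+o(n)}\to0.
\]
This proves Theorem \ref{T2}.
\done

\section{Conclusion}
We have proved the direct theorem for secure list decoding with one test and one selection rule.
The three rate constraints enter separately: $R_1<H$ keeps half of the candidate words available, $R_1-R_2<I$ keeps full lists rare, and $I<R_1$ hides the message.
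For the converse, it was enough to observe that the codewords are distinct.

Like random coding, the greedy search does not give an efficient code.
The problem of finding practical secure list codes, raised in \cite{H19}, is therefore untouched.
We have also not studied weak security with stochastic encoders, to which Step 1 of the converse does not apply.

\appendices
\section{Proof of Theorem \ref{T3}}
Let $\cX':=\cX_0$ in case (i) and $\cX':=\cX$ in case (ii).
In Steps 1 and 2, $\cX'$ is not noiseless.
By Theorem \ref{T1}, it suffices to show that $\cC(\cX')\subset\overline{\cR}$, where $\cR:=\cR_{s,d}$ in case (i) and $\cR:=\cR_{w,d}$ in case (ii).

\noindent{\bf Step 1}: A second test.

\noindent
Let $P$ have support $\cX'$.
Then $0<I<H$, because the $W_a$ are distinct and $\cX'$ is not noiseless.
Section \ref{S6B} needs only sets $\cT_c$ satisfying \eqref{P1}--\eqref{P3} with $\epsilon\to0$, $t=o(n)$, and $r=O(n^{2/3})$.
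If \eqref{P2} is known only for $x\in\cG$, the same code has $\delta_C\le\epsilon$ and is weakly secure.
To obtain such sets, we add a second test, as in \cite{H22}.

Inner products and norms are those of $L^2(\nu)$.
We find functions $g_a$, $a\in\cX'$, with $|g_a|\le1$ and a constant $\gamma>0$ such that
\begin{align}
\sum_{j=1}^n\langle w_{a_j}-w_{x_j},g_{a_j}\rangle\ge\gamma\,d(x,c)\label{gap}
\end{align}
for all $c=(a_1,\ldots,a_n)\in\cG$, where $x$ ranges over $\cX^n$ in case (i) and over $\cG$ in case (ii).

In case (i), let $\bar w_a$ be the point nearest to $w_a$ in the convex hull of $\{w_b\}_{b\ne a}$, and put $g_a:=w_a-\bar w_a\neq0$.
For $b\ne a$, the nearest point satisfies $\langle w_b-\bar w_a,g_a\rangle\le0$.
Hence $\langle w_a-w_b,g_a\rangle\ge\|g_a\|^2$, which gives \eqref{gap}.

In case (ii), put $g_a:=w_a$.
Since $x$ and $c$ have the same composition, $\sum_j\|w_{x_j}\|^2=\sum_j\|w_{a_j}\|^2$.
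So the left side of \eqref{gap} equals $\frac12\sum_j\|w_{a_j}-w_{x_j}\|^2$, and \eqref{gap} follows because the $w_a$ are distinct.
(That distinct output distributions suffice against an honest sender is familiar from deterministic identification \cite{SPBD}.)

Now redefine
\[
\cT_c:=\Bigl\{y\Bigm||\ell_c(y)-\mu|\le t,\ \ \sum_{j=1}^n\bigl(g_{a_j}(y_j)-\bE_{a_j}g_{a_j}\bigr)\ge-n^{2/3}\Bigr\},\qquad r:=\frac{2n^{2/3}}{\gamma}.
\]
For $a\in\cX'$, the variable $\log(w_a/w_P)$ is integrable under $W_a$, since $w_a/w_P\le1/P(a)$ and $\bE_a[w_P/w_a]\le1$.
The law of $\ell_c(Y^n)$ under $W^n_c$ is the same for all $c\in\cG$.
The weak law of large numbers, applied to each letter, therefore gives a sequence $t=o(n)$ for which the first test fails under $W^n_c$ with probability $o(1)$, uniformly in $c$.
The sum in the second test has variance at most $n$.
Its mean is $0$ under $W^n_c$, and by \eqref{gap} it is at most $-2n^{2/3}$ under $W^n_x$ when $d(x,c)\ge r$.
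Chebyshev's inequality now gives \eqref{P1} and the required form of \eqref{P2} with some $\epsilon\to0$, while \eqref{P3} holds as before.
Thus every pair satisfying \eqref{rates} belongs to $\cR$.

\noindent{\bf Step 2}: Time sharing.

\noindent
As in \cite{H19}, use two codes on disjoint blocks, with product message set and product lists.
The new $\epsilon_A$ is at most the sum of the two old values, and each of $\delta_B,\delta_C,\delta_D$ is at most the larger of the two old values.
For $\delta_D$, note that if a pair of messages is listed with probability at least $\frac12$, then so is each component.
We may also leave a block unused.
Hence $\overline{\cR}$ is convex and contains the origin.

By Step 1, $\overline{\cR}$ contains the four points
\[
(0,0),\quad(v,0),\quad(u,u-v),\quad(u,u)
\]
for $(u,v)=(H(X)_P,I(X;Y)_P)$ whenever $P$ has support $\cX'$.
By continuity, this holds for every $P$ on $\cX'$.
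The four points are linear in $(u,v)$, so it holds for every $(u,v)\in\cK(\cX')$.
Their convex hull is $\{0\le R_2\le R_1\le u,\ R_1-R_2\le v\}$, and hence $\cC(\cX')\subset\overline{\cR}$.

\noindent{\bf Step 3}: The noiseless case.

\noindent
If $\cX'$ is noiseless, Bob can recover any input $x\in(\cX')^n$ from the output.
In case (i), we may replace the encoder by a stochastic encoder into $\cX_0^n$ with the same output distributions.
So in both cases Bob learns $x$, and he can guess a message $m$ with $p(m|x)\ge\frac12$.
By Markov's inequality, the true message has this property with probability at least $1-2\epsilon_A$.
For large $n$, the non-cheating condition then excludes every other message.
Hence $\delta_B\ge1-2\epsilon_A$, and no secure sequence exists.
\done

\end{document}
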